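\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\I}{\mathbb I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\id}{\mathrm{id}}
\newcommand{\nh}[1]{\|#1\|_{\cH}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Sample-Path Large Deviations for Processes with Correlated Lognormal Jumps}
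\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Su and Rhee proved an extended large deviation principle (extended LDP) for the paths of L\'evy processes and random walks with lognormal-type increments. We remove the assumption that the jumps are independent. We let them be a monotone function of an arbitrary stationary Gaussian sequence, and find the necessary and sufficient condition on its correlation function $\rho$ for their principle to hold in the $M_1'$ metric. For lognormal jumps and monotone $\rho$, the condition is $\rho(k)\log^2k\to0$. In the $J_1$ metric, their principle holds if and only if $\rho(k)\le0$ for all $k\ge1$. Otherwise big jumps come in clusters, whose cost is a Gaussian capacity, and we determine when an extended LDP holds on the completion of the Skorokhod space. For regularly decaying correlations we also find the rate function at and beyond the threshold.
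\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines how much dependence is compatible with the sample-path large deviations of processes with lognormal-type jumps. Let $\{G_i\}$ be a stationary standard Gaussian sequence with correlation function $\rho$, and let $Z_i=f(G_i)\ge0$ with $f$ non-decreasing. We assume that $\P(Z_1>x)=\exp(-r(\log x))$, where $r$ is regularly varying with index $\gamma>1$. The model case is the lognormal time series $Z_i=e^{\sigma G_i}$, for which $\gamma=2$. The $Z_i$ are either the steps of a random walk, or take the place of the large jumps of a L\'evy process. We write $\bar X_n$ for the centered process with time and space divided by $n$.

For independent heavy-tailed increments, rare events are caused by a few big jumps. The range in which one jump governs the tail of a sum is described in \cite{DDS}, and a functional version for regularly varying tails is in \cite{HLMS}. Events that need several jumps were treated in \cite{RBZ} for regularly varying tails and in \cite{BBRZ} for Weibull tails. Su and Rhee \cite{SR} settled the lognormal case. In the $J_1$ and $M_1'$ metrics they proved the extended LDP
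\begin{equation}\label{eq:intro}
-\inf_{A^\circ}I\le\liminf_{n\to\infty}\frac{\log\P(\bar X_n\in A)}{r(\log n)}\le\limsup_{n\to\infty}\frac{\log\P(\bar X_n\in A)}{r(\log n)}\le-\lim_{\epsilon\downarrow0}\inf_{A^\epsilon}I ,
\end{equation}
where $I$ counts the jumps of a non-decreasing step function and is infinite on other paths. They also showed that the standard LDP fails.

The results known to us for dependent lognormal-type variables concern the tail of a single sum. Asmussen and Rojas-Nandayapa \cite{AR} consider a fixed number of lognormal terms with a Gaussian copula. Gantert \cite{Ga} obtains logarithmic tail asymptotics for heavy-tailed sequences under mixing conditions. Mikosch and Rodionov \cite{MR} prove precise one-jump asymptotics for $m$-dependent sequences, including functions of $m$-dependent Gaussian sequences. Here we consider whole paths and any number of jumps, and we make no a priori assumption on $\rho$.

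In Section~\ref{sec:main} we prove that \eqref{eq:intro} holds in the $M_1'$ metric if and only if
\begin{equation}\label{eq:introD}
\Var\Big(\frac1{|S|}\sum_{i\in S}G_i\Big)=o\Big(\frac{1+r(\log(n/|S|))}{1+r(\log n)}\Big)\quad\text{as }|S|\to\infty,
\end{equation}
uniformly in $n$ and $S\subseteq\{1,\dots,n\}$. The same condition is necessary and sufficient for the catastrophe principle, by which deviations of bounded cost use boundedly many jumps. It holds if $\rho(k)r(\log k)\to0$, and for monotone $\rho$ only then. This is an analogue of Berman's condition $\rho(k)\log k\to0$ for Gaussian maxima \cite{Be}. In general, \eqref{eq:introD} forces no particular rate of decay.

Section~\ref{sec:J1} treats the $J_1$ metric, in which \eqref{eq:intro} holds if and only if $\rho(k)\le0$ for all $k\ge1$. The obstruction is clustering of big jumps, as it is for weak convergence \cite{BKS}. We therefore pass to the completion of the Skorokhod space \cite{LV}, where several jumps can occur at one instant. There we find the cost of a cluster, and a necessary and sufficient condition for an extended LDP. Section~\ref{sec:threshold} treats correlations at and beyond the threshold. A random drift then enters the rate function, much as a normal term enters the limit law of Gaussian maxima in \cite{MY}. Section~\ref{sec:example} applies the results to boundary crossing. For $\rho(k)=0$, $k\ne0$, we recover the one-dimensional theorems of \cite{SR}; see Remark~\ref{rem:local} for a local tail condition that those theorems also need.

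The proofs use Gaussian isoperimetry and Cameron--Martin shifts, a method of Borell and Ledoux \cite{Bo,Le} that was applied to heavy-tail phenomena in \cite{Au}. The main step is to control, at all scales at once, how many coordinates a shift of moderate norm can make large. For necessity we borrow the ``two ends'' reduction of Wolff \cite{Wo}. For clusters we borrow the splitting into profiles from concentration compactness \cite{Li}. Capacities as costs of high Gaussian excursions appear in \cite{AMS}, and related costs of Gaussian clusters in \cite{CG}.

Section~\ref{sec:prelim} collects preliminaries, and Section~\ref{sec:proofs} contains the proofs.

\section{Preliminaries}\label{sec:prelim}

The lemmas of this section are proved in Section~\ref{sec:pf-prelim}. We write $[n]=\{1,\dots,n\}$. In a metric space, $A^\epsilon$ is the set of points at distance at most $\epsilon$ from $A$. A rate function is a lower semicontinuous function with values in $[0,\infty]$.

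\begin{definition}[\cite{BM}]
Random elements $X_n$ of a metric space satisfy the \emph{extended LDP} with rate function $I$ and speed $a_n$ if, for all open $O$ and closed $F$,
\[
\liminf_{n\to\infty}\frac{\log\P(X_n\in O)}{a_n}\ge-\inf_OI,\qquad
\limsup_{n\to\infty}\frac{\log\P(X_n\in F)}{a_n}\le-\lim_{\epsilon\downarrow0}\inf_{F^\epsilon}I .
\]
\end{definition}

Let $\D$ be the space of real c\`adl\`ag functions on $[0,1]$, with supremum norm $\|\cdot\|$, and let $\id(t)=t$. The $J_1$ metric is $d_{J_1}(\xi,\zeta)=\inf_\pi\|\pi-\id\|\vee\|\xi\circ\pi-\zeta\|$, where $\pi$ runs over the increasing homeomorphisms of $[0,1]$. The completed graph of $\xi$ is obtained by filling each jump with a vertical segment, with the convention $\xi(0-)=0$. The metric $d_{M_1'}(\xi,\zeta)$ is the infimum of the uniform distance between continuous, order-preserving parametrizations of the two completed graphs, for the maximum norm on the plane. We have $d_{M_1'}(\xi,\zeta)\le d_{J_1}(\xi,\zeta)\le\|\xi-\zeta\|$; see \cite{BBRZ,SR}.

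Let $\hat\D_{<\infty}$ be the set of step functions $\zeta=\sum_{j=1}^kx_j\I_{[t_j,1]}$ with $k\ge0$, $x_j>0$ and $0\le t_1<\dots<t_k\le1$. We write $\#\zeta=k$ and $\hat\D_{\le k}=\{\zeta:\#\zeta\le k\}$. Let $F_{k,\epsilon}$ be the set of $\xi\in\D$ for which there are $k$ intervals $[s_j,t_j]\subseteq[0,1]$, at mutual distance at least $\epsilon$, with $\xi(t_j)-\xi(s_j)\ge\epsilon$.

\begin{lemma}\label{lem:paths}
\begin{enumerate}[(a)]
\item Let $b\in\R$ and $x_j\ge0$, and let $s_1\le\dots\le s_k$ and $t_1\le\dots\le t_k$ lie in $[0,1]$. The $M_1'$ distance between $b\,\id+\sum_jx_j\I_{[s_j,1]}$ and $b\,\id+\sum_jx_j\I_{[t_j,1]}$ is at most $(1+|b|)\max_j|s_j-t_j|$. The same bound holds for $J_1$ if both sequences are positive and strictly increasing, and $s_k=1$ exactly when $t_k=1$.
\item $d_{M_1'}(F_{k,\epsilon},\hat\D_{\le k-1})\ge\epsilon/2$.
\end{enumerate}
\end{lemma}

Throughout, $G=\{G_i\}_{i\in\Z}$ is a centered Gaussian sequence with $\E G_iG_j=\rho(i-j)$ and $\rho(0)=1$. For a finite nonempty $S\subset\Z$, put
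\[
\bar G_S=\frac1{|S|}\sum_{i\in S}G_i,\qquad v(S)=\Var\bar G_S=\frac1{|S|^2}\sum_{i,j\in S}\rho(i-j).
\]
The Cameron--Martin space $\cH$ consists of the sequences $h_i=\E[\chi G_i]$, with $\chi$ in the closed linear span of the $G_i$. Its norm is given by $\nh h^2=\E\chi^2$. Translations are isometries of $\cH$, and $\rho\in\cH$ has norm one. For finitely supported weights $w_i$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\Big|\sum_iw_ih_i\Big|^2\le\nh h^2\,\Var\Big(\sum_iw_iG_i\Big).
\end{equation}
In particular $|h_i|\le\nh h$.

\begin{lemma}\label{lem:gauss}
Let $A\subseteq\R^\Z$ be a Borel set depending on finitely many coordinates.
\begin{enumerate}[(a)]
\item If $\P(G\in A)\ge1/2$ and $t>0$, then outside an event of probability at most $e^{-t^2/2}$ we can write $G=g+h$ with $g\in A$ and $\nh h\le t$.
\item If $h\in\cH$ and $\P(G+h\in A)\ge p>0$, then
\[
\P(G\in A)\ge\frac p2\exp\Big(-\tfrac12\nh h^2-\nh h\sqrt{2\log(2/p)}\Big).
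\]
\item If $A$ is closed and convex, then $\P(G\in A)\le\exp\big(-\frac12\inf_{h\in A\cap\cH}\nh h^2\big)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:mixing}
The following are equivalent: $\rho(k)\to0$; $\limsup_{k\to\infty}\rho(k)\le0$; and $v(S)\to0$ as $|S|\to\infty$. If they hold, then $G$ is ergodic and all its finite covariance matrices are nonsingular. Moreover $h_k\to0$ and $\langle g,h(\cdot-k)\rangle_\cH\to0$ as $|k|\to\infty$, for all $g,h\in\cH$.
\end{lemma}

\section{Main Results}\label{sec:results}

Section~\ref{sec:main} characterizes the correlations for which the extended LDP of \cite{SR} holds in the $M_1'$ metric, and Section~\ref{sec:J1} does so for $J_1$. Section~\ref{sec:threshold} describes what replaces it for slowly decaying correlations. Section~\ref{sec:example} gives an example.

\subsection{Extended LDP for processes with correlated jumps}\label{sec:main}

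Let $f:\R\to[0,\infty)$ be non-decreasing, and put $Z_i=f(G_i)$. Every law on $[0,\infty)$ is the law of $Z_1$ for some such $f$. We make the following assumption throughout.

\begin{assumption}\label{ass}
$\P(Z_1>x)=\exp(-r(\log x))$ for $x\ge1$, where $r$ is regularly varying with index $\gamma>1$. Moreover, with $a_n=r(\log n)$,
\begin{equation}\label{eq:local}
\log\P(nx<Z_1\le ny)\sim-a_n\qquad\text{for all }0<x<y .
\end{equation}
\end{assumption}

Let $\mu=\E Z_1$, and define
\[
X(t)=\sum_{i=1}^{N(t)}Z_i+R(t),\qquad \bar X_n(t)=\frac{X(nt)-\lambda\mu nt}{n},\quad t\in[0,1].
\]
All results apply to both of the following cases.
\begin{itemize}
\item \emph{Poisson case.} $N$ is a Poisson process of rate $\lambda>0$, and $R$ is a centered L\'evy process with $\E e^{\theta|R(1)|}<\infty$ for some $\theta>0$. The processes $G$, $N$ and $R$ are independent.
\item \emph{Walk case.} $\lambda=1$, $N(t)=\lfloor t\rfloor$ and $R(t)=\mu(t-\lfloor t\rfloor)$. Thus $\bar X_n(t)=\frac1n\sum_{i\le nt}(Z_i-\mu)$.
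\end{itemize}
When the $G_i$ are independent, these cases include the L\'evy processes and random walks of \cite{SR}. For a L\'evy process, take the $Z_i$ to be its jumps of size at least one, and $R$ to be the rest, centered.

\begin{remark}\label{rem:local}
Condition \eqref{eq:local} holds if $r(\log ny)-r(\log nx)\to\infty$ for $0<x<y$, as it does for the lognormal law. The proofs in \cite{SR} use this property, although it is not stated as a hypothesis there. It does not follow from regular variation: round a lognormal variable up to a power of $2$. Condition \eqref{eq:local} is necessary for the $J_1$ lower bound, because a path close to $x\I_{[1/2,1]}$ needs one of $O(n)$ jumps to be close to $nx$. We use \eqref{eq:local} only for lower bounds.
\end{remark}

Let $\D_{<\infty}$ be the set of $\zeta\in\hat\D_{<\infty}$ with no jump at $0$ and, in the Poisson case, no jump at $1$. The rate functions of \cite{SR} are
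\[
I^{M_1'}(\xi)=\begin{cases}\#\xi&\xi\in\hat\D_{<\infty},\\ \infty&\text{otherwise,}\end{cases}
\qquad
I^{J_1}(\xi)=\begin{cases}\#\xi&\xi\in\D_{<\infty},\\ \infty&\text{otherwise.}\end{cases}
\]
Put $L(x)=1+r(\log x)$ for $x\ge1$. The precise form of \eqref{eq:introD} is the following.

\medskip\noindent\textbf{Condition (D).} For every $\eta>0$ there is $m_0$ such that
\[
v(S)\le\eta\,\frac{L(n/|S|)}{L(n)}\qquad\text{for all $n$ and all $S\subseteq[n]$ with $|S|\ge m_0$.}
\]

\begin{theorem}\label{thm:main}
For every correlation function $\rho$, the following are equivalent.
\begin{enumerate}[(a)]
\item Condition \textup{(D)} holds.
\item $\bar X_n$ satisfies the extended LDP in $(\D,d_{M_1'})$ with rate function $I^{M_1'}$ and speed $a_n$.
\item For every $M>0$ there is $K$ such that, for all $\epsilon>0$,
\[
\limsup_{n\to\infty}a_n^{-1}\log\P\big(d_{J_1}(\bar X_n,\hat\D_{\le K})>\epsilon\big)\le-M .
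\]
\end{enumerate}
\end{theorem}

Condition (D) implies that $v(S)\to0$ as $|S|\to\infty$, and hence that $\rho(k)\to0$. It is usually easy to check.

\begin{corollary}\label{cor:criteria}
Statements \textup{(a)--(c)} hold under either of the following conditions.
\begin{enumerate}[(i)]
\item $\rho(k)r(\log k)\to0$.
\item $\rho(k)\to0$ and $\sum_{k=1}^n|\rho(k)|=O(n^{1-\epsilon})$ for some $\epsilon>0$.
\end{enumerate}
If $\rho$ is eventually non-negative and non-increasing, then \textup{(i)} is also necessary.
\end{corollary}

\begin{remark}
No rate of decay of $\rho$ is necessary. Let $\rho$ be the Fourier coefficients of the Riesz product $\prod_{j\ge1}(1+b_j\cos(10^j\theta))$, where $1\ge b_j\downarrow0$. Then $\rho(k)\to0$, and only $O(\sqrt n)$ of the terms $\rho(1),\dots,\rho(n)$ are nonzero. So (ii) holds, while $\rho(10^j)=b_j/2$ decays as slowly as we like.

On the other hand, the averaged form of (i) is not sufficient. Let
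\[
\rho(k)=\sum_{j\ge1}2^{-j}\,\I\{q_j\text{ divides }k\}\,(1-|k|/n_j)^+,\qquad q_j=\lceil L(n_j)^2\rceil,
\]
where $n_j$ grows so fast that $2^jL(q_j)/L(n_j)\to0$. The multiples of $q_j$ in $[1,n_j/2]$ form a set $S$ with $v(S)\ge2^{-j-1}$, so (D) fails. Yet $\rho(k)\to0$, and by dominated convergence
\[
\frac{L(n)}n\sum_{k=1}^n\rho(k)\le\sum_j2^{-j}\,\frac{L(n)\min(1,n_j/n)}{q_j}\to0 .
\]
\end{remark}

\subsection{Extended LDP in the $J_1$ metric}\label{sec:J1}

The $J_1$ metric distinguishes two nearby jumps from one, so it is sensitive to correlations at short lags.

\begin{theorem}\label{thm:J1}
$\bar X_n$ satisfies the extended LDP in $(\D,d_{J_1})$ with rate function $I^{J_1}$ and speed $a_n$ if and only if $\rho(k)\le0$ for all $k\ge1$. If \textup{(D)} holds and $\rho(k)>0$ for some $k\ge1$, then no extended LDP with speed $a_n$ holds in $(\D,d_{J_1})$, whatever the rate function.
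\end{theorem}

To describe clusters, let $\bar\D$ be the completion of $(\D,d_{J_1})$. Fix $x_1,\dots,x_k>0$, and consider paths $\sum_jx_j\I_{[t_{j,n},1]}\in\D_{<\infty}$ whose jump times $t_{1,n}<\dots<t_{k,n}$ converge to $t_1\le\dots\le t_k$. In the walk case we require that $t_{k,n}<1$ for all $n$, or that $t_{k,n}=1$ for all $n$. In the latter event we call the last jump \emph{pinned}. By Lemma~\ref{lem:paths}(a), these paths converge to a point $\omega\in\bar\D$, which we call a \emph{cluster path}. It makes $m(t)=|\{j:t_j=t\}|$ successive jumps at the instant $t$. The numbers $m(t)$ are determined by $\omega$, because $J_1$-close paths have close jumps at close times.

Put $\kappa_0=\kappa_0^*=0$ and, for $m\ge1$,
\begin{align*}
\kappa_m&=\inf\big\{\nh h^2:\ h_i\ge1\text{ for at least $m$ indices }i\big\},\\
\kappa_m^*&=\inf\big\{\nh h^2:\ h_i=1\text{ for at least $m$ indices $i$, and }h_i\le1\text{ for all }i\big\}.
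\end{align*}
Thus $\kappa_m$ is the least capacity of a set of $m$ points. The extra constraint in $\kappa_m^*$ forbids jumps much larger than $n$. Define $I_\kappa(\omega)=\sum_t\kappa_{m(t)}$ on cluster paths and $I_\kappa=\infty$ elsewhere, and define $I_{\kappa^*}$ likewise.

\begin{theorem}\label{thm:cluster}
Assume \textup{(D)}, and regard $\bar X_n$ as an element of $\bar\D$.
\begin{enumerate}[(a)]
\item At speed $a_n$, the lower bound of the extended LDP holds with $I_{\kappa^*}$, and the upper bound holds with $I_\kappa$.
\item If $\omega$ is a cluster path with $m(0)=m(1)=0$, then
\[
\lim_{\epsilon\downarrow0}\limsup_{n\to\infty}a_n^{-1}\log\P\big(d_{J_1}(\bar X_n,\omega)<\epsilon\big)=-I_{\kappa^*}(\omega),
\]
and the same holds with $\liminf$ in place of $\limsup$.
\item $\bar X_n$ satisfies an extended LDP in $\bar\D$ with speed $a_n$ if and only if $\kappa_m=\kappa_m^*$ for all $m$. In that case it does so with rate function $I_\kappa$.
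\end{enumerate}
\end{theorem}

Both alternatives in (c) occur; see Section~\ref{sec:example}. When $\kappa\ne\kappa^*$, we do not identify the exact cost of a cluster at time $0$ or $1$.

\subsection{Large deviations at and beyond the threshold}\label{sec:threshold}

When (D) fails, Theorem~\ref{thm:main} says only that the principle of \cite{SR} fails. We find its replacement for correlations that decay regularly.

\medskip\noindent\textbf{Condition (SD).} $\rho(k)\sim\varphi(\log k)$, where $\varphi$ is positive, non-increasing, regularly varying and tends to $0$, and $\rho(k)r(\log k)\to c\in(0,\infty]$.
\medskip

If $c<\infty$, the first requirement follows from the second, with $\varphi=c/(1+r)$. Put
\[
\psi(y)=\E f(G_0+y),\qquad \Delta(y)=\lambda\big(\psi(y)-\mu\big).
\]
These functions are finite, continuous and strictly increasing.

\begin{theorem}\label{thm:threshold}
Assume \textup{(SD)}.
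\begin{enumerate}[(a)]
\item If $c<\infty$, then $\bar X_n$ satisfies the extended LDP in $(\D,d_{M_1'})$ with speed $a_n$ and rate function
\[
I_c(\xi)=\begin{cases}\#\zeta+\dfrac{y^2}{2c}&\text{if }\xi=\Delta(y)\,\id+\zeta\text{ with }y\in\R,\ \zeta\in\hat\D_{<\infty},\\[6pt] \infty&\text{otherwise.}\end{cases}
\]
\item If $c=\infty$, then $\bar X_n$ satisfies the standard LDP in $(\D,d_{J_1})$ with speed $1/\rho(n)$. The rate function is good. It equals $y^2/2$ at $\Delta(y)\,\id$ and is infinite on all other paths.
\end{enumerate}
\end{theorem}

For example, let $Z_i=e^{\sigma G_i}$ and $\rho(k)=(1+\log(1+|k|))^{-\beta}$ with $\beta>0$. This is a correlation function by P\'olya's criterion. Theorem~\ref{thm:main}(b) holds exactly when $\beta>2$. Theorem~\ref{thm:threshold} applies with $c=1/(2\sigma^2)$ when $\beta=2$, and with $c=\infty$ when $\beta<2$. Here $\Delta(y)=\lambda\mu(e^{\sigma y}-1)$.

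\subsection{Example: boundary crossing with correlated jumps}\label{sec:example}

Assume (D) and $\kappa=\kappa^*$. Let $x,z>0$ with $x/z\notin\Z$, and put $m=\lceil x/z\rceil$. Then
\begin{equation}\label{eq:crossing}
\lim_{n\to\infty}\frac1{a_n}\log\P\Big(\sup_t\bar X_n(t)\ge x,\ \sup_t|\bar X_n(t)-\bar X_n(t-)|\le z\Big)=-\kappa_m .
\end{equation}
Indeed, both functionals are Lipschitz for $d_{J_1}$, so they extend to $\bar\D$. On a cluster path they are the sum and the maximum of the jump sizes. A cluster path close enough to the event has at least $m$ jumps, so it costs at least $\kappa_m$ by Lemma~\ref{lem:kappa}(a) below. One cluster of $m$ jumps with sizes in $(x/m,z)$ satisfies both inequalities strictly and costs $\kappa_m$. Now apply Theorem~\ref{thm:cluster}.

For the autoregressive sequence $\rho(k)=p^{|k|}$ with $0\le p<1$, we have
\[
\kappa_m=\kappa_m^*=1+(m-1)\frac{1-p}{1+p}.
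\]
For $p=0$, \eqref{eq:crossing} is the exponent $\lceil x/z\rceil$ of \cite{SR}. To verify the formula, let $\Sigma$ be the covariance matrix at $i_1<\dots<i_m$. Put $p_j=p^{i_{j+1}-i_j}$ for $1\le j<m$, and $p_0=p_m=0$. By the Markov property $\Sigma^{-1}$ is tridiagonal, and $w=\Sigma^{-1}\mathbf 1$ has entries $w_j=(1+p_{j-1})^{-1}+(1+p_j)^{-1}-1>0$. If $h\ge1$ at these indices, then \eqref{eq:CS} gives
\[
\nh h^2\ge\sum_jw_j=1+\sum_{j=1}^{m-1}\frac{1-p_j}{1+p_j}\ge1+(m-1)\frac{1-p}{1+p}.
\]
Equality holds for $i_j=j$ and $h_i=\sum_jw_j\rho(i-j)=p^{\operatorname{dist}(i,[m])}\le1$.

By contrast, $\kappa_3<\kappa_3^*$ for $\rho(k)=e^{-k^2/10}$. The sequence $g=(\rho(\cdot-1)+\rho(\cdot+1))/(1+\rho(2))$ has $g_{\pm1}=1<g_0$, so $\kappa_3\le\nh g^2=2/(1+\rho(2))$. Let $h$ be admissible for $\kappa_3^*$. If $h=1$ at two points at distance at least $3$, then $\nh h^2\ge2/(1+\rho(3))$. Otherwise, after a translation, $h=1$ on $\{-1,0,1\}$. Then $h-g$ is orthogonal to $g$, and $\nh h^2\ge\nh g^2+(g_0-1)^2$.

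\section{Proofs}\label{sec:proofs}

The letter $C$ denotes a constant that does not depend on $n$ and may change from line to line.

\subsection{Proofs for Section~\ref{sec:prelim}}\label{sec:pf-prelim}

\begin{proof}[Proof of Lemma~\ref{lem:paths}]
(a) Traverse the two graphs together, at constant speed along their $j$th linear pieces and along their $j$th jumps. For $J_1$, use the piecewise linear time change that takes each $t_j$ to $s_j$.

(b) Let $\xi\in F_{k,\epsilon}$ and $\zeta\in\hat\D_{<\infty}$ with $d_{M_1'}(\xi,\zeta)<\epsilon/2$. The completed graph of $\zeta$ has points at distance less than $\epsilon/2$ from $(s_j,\xi(s_j))$ and from $(t_j,\xi(t_j))$. These two points have different heights, so $\zeta$ jumps in $(s_j-\epsilon/2,t_j+\epsilon/2)$. The $k$ intervals are disjoint, so $\#\zeta\ge k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
Part (a) is the Gaussian isoperimetric inequality \cite{Bo,Le}. For (b), let $\chi$ be the variable that represents $h$. The Cameron--Martin formula gives
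\[
\P(G\in A)=\E\big[e^{-\chi-\nh h^2/2};\ G+h\in A\big],
\]
and $\chi$ exceeds $\nh h\sqrt{2\log(2/p)}$ with probability at most $p/2$. For (c), write the relevant coordinates of $G$ as a linear image of a standard normal vector. The preimage of $A$ is closed and convex. If it does not contain the origin, it lies in a half-space at the same distance from the origin. The square of that distance is the infimum in the statement.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mixing}]
Since $v(S)\le(2k+1)/|S|+\sup_{j>k}\rho(j)^+$ for every $k$, the second condition implies the third. If $\rho(k)\not\to0$, there are $\epsilon>0$ and arbitrarily large sets $S$ on which $\rho$ has constant sign and $|\rho|\ge\epsilon$. Then $v(S)\ge\epsilon^2$ by \eqref{eq:CS} with $h=\rho$. This proves the equivalence.

If $\rho(k)\to0$, the spectral measure has no atoms by Wiener's lemma. Hence $G$ is ergodic \cite[Chapter~14]{CFS}. Also, no nonzero trigonometric polynomial vanishes almost everywhere for this measure, which gives nonsingularity. The last assertions hold for finite linear combinations of translates of $\rho$, and these are dense in $\cH$.
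\end{proof}

\subsection{Reduction to finitely many jumps}\label{sec:reduction}

We first record some consequences of Assumption~\ref{ass}. The function $L$ is non-decreasing and slowly varying, $L(n)\sim a_n$, and $\log n=o(a_n)$. For $x,y\ge1$,
\begin{equation}\label{eq:L}
L(x^2)\le CL(x),\qquad L(xy)\le CL(x)L(y).
\end{equation}
Let $q(x)=\inf\{y:f(y)>x\}$ and $u_n=\sqrt{2a_n}$. Since $\P(G_0>q(x))=\P(Z_1>x)$, we have $q(x)^2\sim2L(x)$. Hence
\begin{equation}\label{eq:q}
q(nx)\sim u_n\quad(x>0),\qquad f\big(\sqrt{2L(x)}\big)>x\quad(x\ge1).
\end{equation}
The second relation holds because $\P(G_0>\sqrt{2L(x)})\le e^{-L(x)}<\P(Z_1>x)$. Next, $\P(f(2|G_0|)>x)\le2e^{-q(x)^2/8}$ for large $x$, so $\E f(2|G_0|)^2<\infty$. As $f(G_0+y)\le f(2|G_0|)+f(2|y|)$, the function $\psi$ is finite and continuous. Finally, $q(x^{1/4})^2\ge L(x)/C$ for large $x$, by \eqref{eq:L}. So there is $\eta_0>0$ such that, for every $B\ge0$,
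\begin{equation}\label{eq:fbound}
\sup_{x\ge1}\ x^{-1/4}f\Big(2\sqrt{B+\eta_0L(x)}\Big)<\infty .
\end{equation}

Let $\bar n=\lceil2\lambda n\rceil$, and let $n\tau_i$ be the time of the $i$th jump of $N$. Define
\[
\cC_n(\theta)=\Big\{\sup_{t\le n}\big(|N(t)-\lambda t|+|R(t)|\big)\le\theta n\Big\},\qquad 0<\theta<\lambda .
\]
This event is independent of $G$. By Doob's inequality, its complement has exponentially small probability in $n$, which is negligible at all our speeds. On $\cC_n(\theta)$ we have $(\lambda-\theta)n\le N(n)\le\bar n$, and $|\tau_i-i/(\lambda n)|\le\theta/\lambda$ for $i\le N(n)$. Also, the jumps of $\bar X_n$ differ by at most $2\theta$ from those of $\frac1n\sum_{i\le N(nt)}Z_i$.

We treat (D) and (SD) together. For $\ell\ge1$, define a speed $s_\ell$ and a linear functional $Y_\ell$ on sequences by
\[
s_\ell=a_\ell,\quad Y_\ell(g)=0\quad\text{under (D)};\qquad
s_\ell=\frac1{\varphi(\log\ell)},\quad Y_\ell(g)=\frac1\ell\sum_{i=1}^\ell g_i\quad\text{under (SD)}.
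\]
In both cases $\rho(k)\to0$, $s_\ell\le CL(\ell)$, and $s_\ell$ is slowly varying and tends to infinity. We abbreviate $Y=Y_{\bar n}(G)$.

\begin{lemma}\label{lem:var}
Assume \textup{(D)} or \textup{(SD)}.
\begin{enumerate}[(a)]
\item For every $\eta>0$ there are $m_0$ and $B$ such that $s_\ell v(S)\le B+\eta L(\ell/|S|)$ for all $S\subseteq[\ell]$ with $|S|\ge m_0$.
\item $s_\ell\Var Y_\ell(G)$ is bounded. For each $\theta>0$, we have $s_\ell\Var(\bar G_S-Y_\ell(G))\to0$ uniformly in $S\subseteq[\ell]$ with $|S|\ge\theta\ell$.
\item Under \textup{(SD)}, $\Cov(G_i,Y_\ell(G))\sim1/s_\ell$ uniformly in $i\in[\ell]$. In particular $\Var Y\sim1/s_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under (D), parts (a) and (b) are immediate. For any $\rho$, separating the pairs with $|i-j|\le\sqrt{|S|}$ gives
\begin{equation}\label{eq:vbound}
v(S)\le3|S|^{-1/2}+\sup_{k>\sqrt{|S|}}|\rho(k)| .
\end{equation}
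Under (SD) this yields $v(S)\le C/s_{|S|}$. If $|S|\ge\sqrt\ell$, then $s_\ell\le Cs_{|S|}$, so $s_\ell v(S)\le C$. If $|S|<\sqrt\ell$, then $s_\ell\le CL(\ell)\le CL(\ell/|S|)$, and $v(S)$ is small when $|S|$ is large. This proves (a).

Now let $i\in[\ell]$, $S\subseteq[\ell]$ and $|S|\ge\theta\ell$. The indices $j\in S$ with $|i-j|\le\ell/L(\ell)^2$ contribute $O(L(\ell)^{-2})=o(1/s_\ell)$ to $\Cov(G_i,\bar G_S)$. For the others $\log|i-j|\sim\log\ell$, so $\rho(i-j)\sim1/s_\ell$. Thus $\Cov(G_i,\bar G_S)\sim1/s_\ell$ uniformly. This gives (c), and (b) follows by expanding the variance.
\end{proof}

For $\delta>0$, define the set of big jumps and the corresponding step function by
\[
T=\{i\le N(n):Z_i>\delta n\},\qquad \hat J_n=\frac1n\sum_{i\in T}Z_i\I_{[\tau_i,1]} .
\]

\begin{proposition}\label{prop:reduction}
Assume \textup{(D)} or \textup{(SD)}. For every $M>0$ there are $K\ge1$ and $b$ with the following property. If $\epsilon>0$, $0<\delta\le\epsilon/(2K)$ and $n$ is large, then with probability at least $1-e^{-Ms_n}$,
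\[
|T|\le K,\qquad|Y|\le b,\qquad\big\|\bar X_n-\Delta(Y)\,\id-\hat J_n\big\|\le\epsilon .
\]
\end{proposition}

\begin{proof}
Write $\ell=\bar n$ and $M'=2(M+1)$. Let $K$ and $B$ be the constants $m_0$ and $B$ of Lemma~\ref{lem:var}(a) for $\eta=\eta_0/M'$. Choose $b>1$ so that $M's_\ell\Var Y\le(b-1)^2$ for all $n$. Put $B_1=1+\E f(2|G_0|)^2$, and fix a small $\theta\in(0,1/3)$. Let $A$ be the set of sequences $g$ such that
\[
\sum_{i\le\ell}f(2|g_i|)^2\le B_1\ell,\qquad|Y_\ell(g)|\le\theta,\qquad
\max_{j\le\ell}\Big|\sum_{i\le j}f(g_i+z)-j\psi(z)\Big|\le\theta\ell
\]
for all $z\in\theta\Z\cap[-b,b]$. By the ergodic theorem, $\P(G\in A)\to1$. By Lemma~\ref{lem:gauss}(a), outside an event of probability $e^{-(M+1)s_\ell}$ we have
\[
G=g+h,\qquad g\in A,\qquad\nh h^2\le M's_\ell .
\]
We work on this event. By \eqref{eq:CS}, $|Y_\ell(h)|\le b-1$, so $|Y|\le b$.

\emph{Step 1: all but $K$ terms have bounded mean square.} Arrange $h_1,\dots,h_\ell$ as $h_{(1)}\ge\dots\ge h_{(\ell)}$, and let $U$ be the set of indices of the $K$ largest. For $m>K$, apply \eqref{eq:CS} to the average of $h$ over the set $S$ of the $m$ largest. This gives
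\[
\big(h_{(m)}^+\big)^2\le M's_\ell v(S)\le M'B+\eta_0L(\ell/m).
\]
By \eqref{eq:fbound}, $f(2h_{(m)}^+)\le C(\ell/m)^{1/4}$. Since $Z_i\le f(2|g_i|)+f(2h_i^+)$, we obtain
\begin{equation}\label{eq:square}
\sum_{i\in[\ell]\setminus U}Z_i^2\le2B_1\ell+2C^2\sum_{m\le\ell}(\ell/m)^{1/2}\le B_2\ell,
\end{equation}
where $B_2$ does not depend on $\theta$.

\emph{Step 2: the shift is nearly constant.} Let $U'=\{i\le\ell:|h_i-Y_\ell(h)|>\theta\}$. Suppose that $|U'|>2\theta\ell$. Then $h_i-Y_\ell(h)$ has the same sign on a subset $S$ of $U'$ with $|S|\ge\theta\ell$, and \eqref{eq:CS} gives $\theta^2\le M's_\ell\Var(\bar G_S-Y)$. By Lemma~\ref{lem:var}(b), this is impossible for large $n$. Hence $|U'|\le2\theta\ell$, and $|U\cup U'|\le3\theta\ell$.

\emph{Step 3: the law of large numbers survives the shift.} Choose $z_\pm\in\theta\Z$ with $\theta\le\pm(z_\pm-Y_\ell(h))\le2\theta$. Then $|z_\pm|\le b$ and $|z_\pm-Y|\le3\theta$. For $i\in[\ell]\setminus U'$ we have $f(g_i+z_-)\le Z_i\le f(g_i+z_+)$. For the upper estimate, we bound the terms in $U'\setminus U$ by Cauchy--Schwarz and \eqref{eq:square}. For the lower estimate, we bound the missing terms in $U\cup U'$ using $f(g_i+z_-)\le f(2|g_i|)+f(2b)$. For all $j\le\ell$ this gives
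\[
j\psi(z_-)-\big(\theta+\sqrt{3\theta B_1}+3\theta f(2b)\big)\ell\ \le\sum_{i\le j,\ i\notin U}Z_i\ \le\ j\psi(z_+)+\big(\theta+\sqrt{2\theta B_2}\big)\ell .
\]
Since $\psi$ is uniformly continuous on $[-b,b]$, the middle sum differs from $j\psi(Y)$ by at most $\epsilon(\theta)\ell$, where $\epsilon(\theta)\to0$ as $\theta\to0$.

Finally, intersect with $\cC_n(\theta)$. By \eqref{eq:square}, $Z_i\le\sqrt{B_2\ell}<\delta n$ for $i\in[\ell]\setminus U$, so $T\subseteq U$. The indices in $U\setminus T$ contribute at most $K\delta\le\epsilon/2$ to $\bar X_n$. Therefore
\[
\big\|\bar X_n-\Delta(Y)\,\id-\hat J_n\big\|\le\epsilon/2+\epsilon(\theta)\ell/n+\theta\psi(b)+\theta,
\]
which is at most $\epsilon$ for small $\theta$. Since $s_\ell\sim s_n$, the excluded events have total probability at most $e^{-Ms_n}$ for large $n$.
\end{proof}

\subsection{Upper and lower bounds}\label{sec:bounds}

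Call $(h,S)$ a \emph{profile} if $h\in\cH$, $S$ is finite and nonempty, $h=1$ on $S$, and $\sup_{i\notin S}h_i<1$.

\begin{lemma}\label{lem:kappa}
Suppose that $\rho(k)\to0$, and let $m\ge1$.
\begin{enumerate}[(a)]
\item $1\le\kappa_m\le\kappa_m^*\le m$ and $\kappa_m\to\infty$. Both sequences are non-decreasing, and $\kappa^*$ is subadditive. If $\rho(k)\le0$ for all $k\ge1$, then $\kappa_m=m$.
\item $\kappa_m^*$ is the infimum of $\nh h^2$ over the profiles with $|S|=m$.
\item If $|S|=m$, some convex combination of $\{G_i:i\in S\}$ has variance at most $1/\kappa_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:mixing} throughout.

(b) Let $h$ be admissible for $\kappa_m^*$. Since $h_i\to0$, the set $S'=\{i:h_i=1\}$ is finite and $\sup_{i\notin S'}h_i<1$. Pick $S\subseteq S'$ with $|S|=m$. By nonsingularity, some $g\in\cH$ equals $0$ on $S$ and $-1$ on $S'\setminus S$. Then $(h+tg,S)$ is a profile for all small $t>0$.

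(a) Let $(h,S)$ and $(h',S')$ be profiles, and put $g=h+h'(\cdot-k)$. As $k\to\infty$, we have $\nh g^2\to\nh h^2+\nh{h'}^2$. The values of $g$ on $S\cup(S'+k)$ tend to $1$, and the other values stay below a constant less than $1$. The covariance matrix on $S\cup(S'+k)$ converges to a nonsingular matrix. So a correction of norm $o(1)$ turns $g$ into a profile on this set. With (b), this proves subadditivity. As $(\rho,\{0\})$ is a profile, $\kappa_m^*\le m$. By \eqref{eq:CS}, $\kappa_m\ge1/\sup_{|S|=m}v(S)$. This is at least $1$, tends to infinity, and is at least $m$ if $\rho(k)\le0$ for all $k\ge1$. The remaining claims follow from the definitions.

(c) Let $\chi$ be the convex combination of least variance. Then $\E[\chi G_i]\ge\E\chi^2>0$ for $i\in S$. So $h_i=\E[\chi G_i]/\E\chi^2$ is admissible for $\kappa_m$, and $\nh h^2=1/\E\chi^2$.
\end{proof}

\begin{lemma}\label{lem:lsc}
$I^{M_1'}$ and $I_c$ are lower semicontinuous for $d_{M_1'}$, and $I^{J_1}$ is for $d_{J_1}$. If $\rho(k)\to0$, then $I_{\kappa^*}$ is lower semicontinuous on $\bar\D$.
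\end{lemma}

\begin{proof}
Consider a convergent sequence on which $I^{M_1'}$, $I_c$ or $I_{\kappa^*}$ is at most $\alpha$. The numbers of jumps and the parameters $y$ are bounded. The supremum norms are bounded, and hence so are the jump sizes. Pass to a subsequence along which the number of jumps is constant, the last jump is always or never pinned, and the sizes, the times and $y$ converge. By Lemma~\ref{lem:paths}(a), the limit is the path with the limiting parameters. In the limit, jumps can only vanish and instants can only merge. Neither raises the cost; for $I_{\kappa^*}$ this is Lemma~\ref{lem:kappa}(a).

For $I^{J_1}$, after time changes the convergence is uniform. Uniform limits preserve monotonicity, the value at $0$, continuity at $1$, and the property of taking at most $k+1$ values.
\end{proof}

In the next two propositions we assume (D), or (SD) with $c<\infty$. Then $s_n$ is of the same order as $a_n$. Put $Q=0$ under (D), and $Q(y)=y^2/(2c)$ under (SD).

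\begin{proposition}\label{prop:upper}
At speed $a_n$, the upper bound of the extended LDP holds in each of the following settings:
\begin{enumerate}[(i)]
\item in $(\D,d_{M_1'})$, with $I^{M_1'}$ under \textup{(D)} and with $I_c$ under \textup{(SD)};
\item in $\bar\D$, with $I_\kappa$ under \textup{(D)};
\item in $(\D,d_{J_1})$, with $I^{J_1}$, if \textup{(D)} holds and $\rho(k)\le0$ for all $k\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $I$ be the function in question, let $F$ be closed, and let $0\le\alpha<\lim_{\epsilon\downarrow0}\inf_{F^\epsilon}I$. Choose $\epsilon$ so that $I>\alpha$ on $F^{2\epsilon}$. Apply Proposition~\ref{prop:reduction} with $\delta=\epsilon/(2K)$ and with $M$ so large that $Ms_n\ge\alpha a_n$ for large $n$. Choose $\beta>0$ with $K\beta(1+\max_{|y|\le b}|\Delta(y)|)\le\epsilon$. Split $T$ into groups $T_1,\dots,T_k$ by cutting wherever two successive times $\tau_i$, $i\in T$, differ by more than $\beta$. Put
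\[
\Xi=\sum_{j=1}^k\kappa_{|T_j|}+Q(Y).
\]
On the event of Proposition~\ref{prop:reduction}, there is a point $\zeta$ within $\epsilon$ of $\Delta(Y)\,\id+\hat J_n$ with $I(\zeta)\le\Xi$. In (i) and (ii), move the jumps of each group to the time of its last member, and use Lemma~\ref{lem:paths}(a) and $\kappa_m\ge1$. In (iii), take $\zeta=\hat J_n$ and use $\kappa_m=m$. Hence $\bar X_n\in F$ implies $\Xi>\alpha$ on this event.

It remains to bound $\P(|T|\le K,\ \Xi>\alpha)$. On $\cC_n(\theta)$ with $\theta$ small, the groups are subsets of $[\bar n]$ at mutual distance at least $\lambda\beta n/2$. There are $n^{O(1)}=e^{o(a_n)}$ such families of total size at most $K$. Fix one. Let $\chi_j$ be the convex combination for $T_j$ given by Lemma~\ref{lem:kappa}(c), and put $V_j=\kappa_{|T_j|}^{1/2}\chi_j$. Put $V_0=Y/\sqrt{\Var Y}$ under (SD), and $V_0=0$ under (D).

The Gaussian vector $V=(V_0,\dots,V_k)$ has variances at most $1$. Its covariances tend to $0$ uniformly over the families, by $\rho(k)\to0$ and Lemma~\ref{lem:var}(c). So $|V|^2$ is stochastically dominated by $1+o(1)$ times a chi-square variable with $K+1$ degrees of freedom. If the fixed family is the family of groups and $\Xi>\alpha$, then $G_i\ge q(\delta n)$ on every $T_j$. Using \eqref{eq:q}, and $\Var Y\sim c/a_n$ under (SD), we get
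\[
|V|^2\ge q(\delta n)^2\sum_j\kappa_{|T_j|}+V_0^2\ge2a_n(\alpha-o(1)).
\]
This has probability at most $e^{-a_n(\alpha-o(1))}$. Summing over the families completes the proof.
\end{proof}

\begin{proposition}\label{prop:lower}
Under \textup{(D)}, let $\omega$ be a cluster path and $\alpha=I_{\kappa^*}(\omega)$. Under \textup{(SD)}, let $\omega=\Delta(y)\,\id+\zeta$ with $\zeta\in\D_{<\infty}$, and $\alpha=\#\zeta+Q(y)$. Then, for every $\epsilon>0$,
\[
\liminf_{n\to\infty}a_n^{-1}\log\P\big(d_{J_1}(\bar X_n,\omega)<\epsilon\big)\ge-\alpha .
\]
\end{proposition}

\begin{proof}
Let $\omega$ make $m_j$ jumps at the instant $t_j$, where $t_1<\dots<t_k$. After moving these instants slightly, we may assume that $t_1>0$, and that $t_k<1$ unless the last jump is pinned. Under (D), take profiles $(h^j,S_j)$ with $|S_j|=m_j$ and $\max S_j=0$, and set $y=0$ and $h^0=0$. Under (SD), take $(h^j,S_j)=(\rho,\{0\})$ and $h^0_i=y\Cov(G_i,Y)/\Var Y$. By Lemma~\ref{lem:kappa}(b), it is enough to prove the bound with $\alpha$ replaced by $\alpha'=\sum_{j=1}^k\nh{h^j}^2+Q(y)$.

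Put $i_j=\lfloor\lambda nt_j\rfloor$ and $T^*=\bigcup_j(i_j+S_j)$. Label the jump sizes of $\omega$, in their order, as $x_i$, $i\in T^*$. For small $\theta,\delta>0$, let $A$ be the set of sequences $g$ with
\[
|f(g_i)/n-x_i|\le\theta\ \ (i\in T^*),\qquad f(g_i)\le\delta n\ \ (i\in[\bar n]\setminus T^*),\qquad|Y_{\bar n}(g)-y|\le\theta .
\]
We claim that
\begin{equation}\label{eq:claim}
\P(G\in A)\ge e^{-a_n(\alpha'+o(1))}.
\end{equation}
Let $h=h^0+u_n\sum_{j=1}^kh^j(\cdot-i_j)$. Under (SD), Lemma~\ref{lem:var}(c) shows that $h^0$ is bounded on $[\bar n]$, that $\nh{h^0}^2\sim2a_nQ(y)$, and that $u_n\Cov(G_{i_j},Y)\to0$. Together with Lemma~\ref{lem:mixing}, this gives in both cases, for some $\eta>0$ and large $n$,
\[
\nh h^2=2a_n(\alpha'+o(1)),\qquad h_i\sim u_n\ \ (i\in T^*),\qquad\max_{i\in[\bar n]\setminus T^*}h_i\le(1-2\eta)u_n,\qquad Y_{\bar n}(h)\to y .
\]
For $i\in T^*$, the set $A_i=\{z:|f(z)/n-x_i|\le\theta\}$ is an interval. By \eqref{eq:q}, all its points are $u_n(1+o(1))$, so the standard normal density on it is $e^{-a_n(1+o(1))}$. By \eqref{eq:local}, its standard normal measure is $e^{-a_n(1+o(1))}$. Hence its length is $e^{o(a_n)}$. The intervals $A_i-h_i$ lie within $o(u_n)$ of the origin, and the covariance matrix on $T^*$ converges to a nonsingular matrix. Therefore
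\[
\P(G_i+h_i\in A_i\text{ for all }i\in T^*)\ge e^{-o(a_n)} .
\]
The events $\{\max_{i\le\bar n}G_i>\eta u_n\}$ and $\{|Y|>\theta/2\}$ have probability at most $e^{-a_n/C}$. Since $(1-\eta)u_n<q(\delta n)$, it follows that $\P(G+h\in A)\ge e^{-o(a_n)}$. Lemma~\ref{lem:gauss}(b) now gives \eqref{eq:claim}.

Apply Proposition~\ref{prop:reduction} with $\epsilon/4$ in place of $\epsilon$, with $Ms_n\ge(\alpha'+1)a_n$, and with $\delta$ small. Intersect its event with $\{G\in A\}\cap\cC_n(\theta)$. By \eqref{eq:claim}, the intersection has probability at least $e^{-a_n(\alpha'+o(1))}$. On it, $T=T^*$ if $\theta$ is small. Moreover $Y$, the sizes $Z_i/n$ and the times $\tau_i$ are within $C\theta+o(1)$ of the corresponding parameters of $\omega$. A pinned jump occurs at the index $n$, that is, exactly at time $1$. By Lemma~\ref{lem:paths}(a), $d_{J_1}(\bar X_n,\omega)<\epsilon$ if $\theta$ is small enough.
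\end{proof}

We also need a cruder lower bound, valid for every $\rho$. Suppose that $h^n\ge1$ on a set $S_n$ of fixed size $m$, and that $\nh{h^n}^2\le\alpha$. Then, for every $B>0$,
\begin{equation}\label{eq:crude}
\P(Z_i>Bn\text{ for all }i\in S_n)\ge e^{-a_n(\alpha+o(1))} .
\end{equation}
Indeed, $\P(G_i>-m\text{ for all }i\in S_n)\ge1/2$, so Lemma~\ref{lem:gauss}(b) applies with the shift $(q(Bn)+m)h^n$. In particular, consider $h=(\rho(\cdot-i)+\rho(\cdot-i-k))/(1+\rho(k))$, where $\rho(k)>0$. It equals $1$ at $i$ and $i+k$, and
\begin{equation}\label{eq:pair}
\nh h^2=\frac2{1+\rho(k)}<2 .
\end{equation}

\subsection{Proofs for Section~\ref{sec:main}}

The necessity of (D) rests on the next proposition. A set that violates (D) can be raised at bounded cost. The difficulty is that it may be concentrated in a short time window, where it would only produce one jump. We therefore look for a scale at which it is spread out.

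\begin{proposition}\label{prop:spread}
Suppose that $\rho(k)\to0$ and that \textup{(D)} fails. Then there is $C_1<\infty$ such that, for every $k\ge1$, there is $\epsilon>0$ with
\[
\limsup_{n\to\infty}a_n^{-1}\log\P(\bar X_n\in F_{k,\epsilon})\ge-C_1 .
\]
\end{proposition}

\begin{proof}
There are $\eta>0$ and a sequence of pairs $(\ell,S)$ with $S\subseteq[\ell]$, $|S|\to\infty$ and
\[
v(S)>\eta L(\ell/|S|)/L(\ell).
\]
We work along this sequence. Since $v(S)\to0$, \eqref{eq:L} shows that $|S|\ge\sqrt\ell$ eventually.

\emph{Step 1: a set of small capacity.} The sequence $g_i=\Cov(G_i,\bar G_S)/v(S)$ has $\nh g^2=1/v(S)$ and $\sum_{i\in S}g_i=|S|$. Since $\sum_{m\le|S|}\frac12(|S|/m)^{1/2}\le|S|$, there is $m_1$ such that $g\ge\frac12(|S|/m_1)^{1/2}$ on a subset $S_1\subseteq S$ of size $m_1$. Then $h=2(m_1/|S|)^{1/2}g$ is at least $1$ on $S_1$, and
\begin{equation}\label{eq:cap}
1\le\nh h^2\le\frac4\eta\,\frac{m_1}{|S|}\,\frac{L(\ell)}{L(\ell/|S|)}\le C\,\frac{L(\ell)}{L(\ell/m_1)} .
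\end{equation}
The last step uses \eqref{eq:L} and $L(|S|/m_1)\le C|S|/m_1$. The first two inequalities give $m_1\ge\eta\sqrt\ell/(4L(\ell))\ge\ell^{1/3}$ eventually.

\emph{Step 2: a scale at which the set is spread out.} Choose an integer interval $\Lambda\subseteq[\ell]$ that maximizes $|S_1\cap\Lambda|/|\Lambda|^{1/6}$. Put $S_2=S_1\cap\Lambda$, $m_2=|S_2|$ and $\ell_2=|\Lambda|$. Comparison with $[\ell]$ gives $m_2/\ell_2^{1/6}\ge m_1/\ell^{1/6}$. Hence $\ell_2\ge m_2\ge\ell^{1/6}$ and $\ell_2/m_2\le\ell/m_1$. By \eqref{eq:cap} and \eqref{eq:L}, and by maximality,
\begin{equation}\label{eq:twoends}
\nh h^2\le C\,\frac{L(\ell_2)}{L(\ell_2/m_2)},\qquad|S_2\cap\Lambda'|\le m_2\Big(\frac{|\Lambda'|}{\ell_2}\Big)^{1/6}\quad\text{for every integer interval }\Lambda' .
\end{equation}
By stationarity we may assume that $\Lambda=[\ell_2]$.

\emph{Step 3: raising the set.} Put $n=\lceil2\ell_2/\lambda\rceil$, $B=4\lambda(\mu+1)+8$ and $x=Bn/m_2\ge1$. The shift $h'=(1+\sqrt{2L(x)})h$ has $\nh{h'}^2\le Ca_n$, by \eqref{eq:twoends}. By Markov's inequality, with probability at least $1/2$ we have $G_i\ge-1$ for at least half of the $i\in S_2$. For those $i$, \eqref{eq:q} gives $f(G_i+h_i')>x$. Call $i\in S_2$ \emph{large} if $Z_i>x$. By Lemma~\ref{lem:gauss}(b), there are at least $m_2/2$ large indices with probability at least $e^{-C_1a_n}$, for some constant $C_1$. Nothing so far depends on $k$.

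\emph{Step 4: the resulting path.} Given $k$, put $p=4(8k)^6$ and $\theta=\min(1,\lambda)/(4p)$. Work on the intersection of the last event with $\cC_n(\theta)$. Then $N(n)\ge\ell_2$. Divide $(0,1]$ into the $p$ cells $((j-1)/p,j/p]$. The indices $i$ with $\tau_i$ in a given cell form an interval of length at most $\lambda n/p+2\theta n\le4\ell_2/p$. By \eqref{eq:twoends}, each cell therefore holds at most $m_2/(8k)$ large indices.

The cells with fewer than $m_2/(4p)$ large indices hold at most $m_2/4$ of them in total. So at least $2k$ cells hold $m_2/(4p)$ or more. Over each such cell, $\bar X_n$ increases by at least
\[
\frac{m_2}{4p}\cdot\frac xn-\frac{\lambda\mu}p-2\theta\ge\frac1p ,
\]
because all $Z_i$ are non-negative. At least $k$ of these cells have indices $j$ of the same parity, so $\bar X_n\in F_{k,1/p}$. Since $\cC_n(\theta)$ is independent of $G$ and its probability tends to one, the proposition follows.
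\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (a). Then (c) follows from Proposition~\ref{prop:reduction}, since $Y=0$ and $\Delta(0)=0$. The upper bound in (b) is Proposition~\ref{prop:upper}(i), and $I^{M_1'}$ is a rate function by Lemma~\ref{lem:lsc}. Let $O$ be $M_1'$-open and $\zeta\in O\cap\hat\D_{<\infty}$. By Lemma~\ref{lem:paths}(a), we may move any jumps at $0$ and $1$ into $(0,1)$ while staying in $O$. Then $O$ contains a $J_1$ ball around the resulting path. Proposition~\ref{prop:lower} and $\kappa_1^*=1$ give the lower bound.

Conversely, assume (b) or (c). We first show that $\rho(k)\to0$. If not, Lemma~\ref{lem:mixing} gives $\rho_0>0$ and an infinite set of $k\ge1$ with $\rho(k)\ge\rho_0$.

Suppose that (b) holds. For such $k$, put $n=\lceil2k/\lambda\rceil$ and $i=\lfloor\lambda n/4\rfloor$. By \eqref{eq:crude} and \eqref{eq:pair}, both $Z_i$ and $Z_{i+k}$ exceed $(\lambda\mu+2)n$ with probability at least $\exp(-a_n(2/(1+\rho_0)+o(1)))$. On $\cC_n(\theta)$ with $\theta$ small, $\bar X_n$ then increases by at least $1$ over each of $[0.2,0.3]$ and $[0.7,0.8]$. So $\bar X_n\in F_{2,0.4}$. By Lemma~\ref{lem:paths}(b), statement (b) bounds the probability of this by $e^{-a_n(2-o(1))}$, a contradiction.

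Suppose that (c) holds, and take the $K$ that corresponds to $M=\rho_0^{-2}+1$. The sequence $\rho/\rho_0$ is at least $1$ at some $K+1$ positive indices. By \eqref{eq:crude}, $\bar X_n$ has $K+1$ jumps of size at least $1$ with probability at least $e^{-a_n(\rho_0^{-2}+o(1))}$. Its $J_1$ distance from $\hat\D_{\le K}$ is then at least $1/2$, a contradiction.

So $\rho(k)\to0$. Suppose that (D) fails, and let $C_1$ be as in Proposition~\ref{prop:spread}. By Lemma~\ref{lem:paths}(b), either of (b) and (c) gives a $k$ such that
\[
\limsup_{n\to\infty}a_n^{-1}\log\P(\bar X_n\in F_{k,\epsilon})\le-C_1-1\qquad\text{for every }\epsilon>0 .
\]
This contradicts Proposition~\ref{prop:spread}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:criteria}]
Since $L(n)\le CL(|S|)L(n/|S|)$, condition (D) holds whenever
\begin{equation}\label{eq:suff}
L(|S|)\,v(S)\to0\qquad\text{as }|S|\to\infty .
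\end{equation}
Under (i), this follows from \eqref{eq:vbound} and \eqref{eq:L}.

Assume (ii), with $\epsilon<1$. If $|S|\ge n^{1-\epsilon/2}$, then $v(S)\le Cn^{-\epsilon/2}=o(1/L(n))$. Otherwise $L(n)\le CL(n/|S|)$, and $v(S)\to0$ by Lemma~\ref{lem:mixing}. So (D) holds.

If $\rho$ is eventually non-negative and non-increasing, then $v([n])\ge\rho(n)-C/n$. So (D) with $S=[n]$ implies (i).
\end{proof}

\subsection{Proofs for Section~\ref{sec:J1}}

\begin{proof}[Proof of Theorem~\ref{thm:J1}]
If $\rho(k)\le0$ for all $k\ge1$, then $v(S)\le1/|S|$, so (D) holds by \eqref{eq:suff}. The extended LDP follows from Lemma~\ref{lem:lsc} and Propositions~\ref{prop:upper}(iii) and~\ref{prop:lower}.

Suppose that $\rho(k)>0$ for some $k\ge1$. Let $F$ be the closure of the set of paths with at least two jumps of size at least $1$ in $(0,1]$. By \eqref{eq:crude} and \eqref{eq:pair},
\[
\liminf_{n\to\infty}a_n^{-1}\log\P(\bar X_n\in F)\ge-\frac2{1+\rho(k)}>-2 .
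\]
For $\epsilon<1/2$, every path in $F^\epsilon$ has two discontinuities, so $I^{M_1'}\ge2$ on $F^\epsilon$. The upper bound therefore fails for every function $I\ge I^{M_1'}$, and in particular for $I^{J_1}$.

Now assume (D) as well, and let $I$ satisfy the $J_1$ lower bound. An open $J_1$ ball around $\xi$ lies in the closed $M_1'$ ball of the same radius. Apply the lower bound to the first ball and Theorem~\ref{thm:main}(b) to the second, and let the radius tend to $0$. Lower semicontinuity gives $I(\xi)\ge I^{M_1'}(\xi)$. So the upper bound fails for $I$.
\end{proof}

\begin{lemma}\label{lem:bounded}
Suppose that $\rho(k)\to0$. Let $\Lambda_1,\dots,\Lambda_k$ be disjoint closed intervals in $(0,1)$, and let $\delta>0$. Let $A\subseteq\D$ be a uniformly bounded Borel set. Suppose that each path in $A$ has, for each $j$, at least $m_j$ upward jumps of size at least $\delta$ in $\Lambda_j$. Then
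\[
\limsup_{n\to\infty}a_n^{-1}\log\P(\bar X_n\in A)\le-\sum_j\kappa^*_{m_j}.
\]
\end{lemma}

\begin{proof}
Take $\theta$ small and $B$ large. On $\{\bar X_n\in A\}\cap\cC_n(\theta)$ there are sets $S_j$ with $|S_j|=m_j$, whose elements $i$ have $i/(\lambda n)$ within $\theta/\lambda$ of $\Lambda_j$, such that
\begin{equation}\label{eq:polyhedron}
G_i\ge q(\delta n/2)\quad\Big(i\in\bigcup_jS_j\Big),\qquad G_i\le q(Bn)\quad\big(1\le i\le(\lambda-\theta)n\big).
\end{equation}
There are $e^{o(a_n)}$ choices of the sets, and for each choice \eqref{eq:polyhedron} defines a closed convex set. By Lemma~\ref{lem:gauss}(c), it suffices to prove the following. If, along a subsequence, $u_nh^n$ satisfies \eqref{eq:polyhedron} for some choice of the sets and $\nh{h^n}^2\le\alpha$, then $\alpha\ge\sum_j\kappa_{m_j}^*$.

Pass to a further subsequence along which $\bigcup_jS_j$ is the union of translates $i_{p,n}+S^p$ of finitely many fixed sets $S^p$, with mutual distances tending to infinity. Each of these pieces lies in a single $S_j$, and its distance from both ends of $[1,(\lambda-\theta)n]$ tends to infinity. We may also assume that $h^n(\cdot+i_{p,n})$ converges weakly in $\cH$, and hence pointwise, to some $g^p$. By \eqref{eq:q} and \eqref{eq:polyhedron}, $g^p\le1$ everywhere and $g^p=1$ on $S^p$. So $\nh{g^p}^2\ge\kappa^*_{|S^p|}$.

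Put $\tilde g^n=\sum_pg^p(\cdot-i_{p,n})$. Then $\langle h^n,\tilde g^n\rangle_\cH\to\sum_p\nh{g^p}^2$ by weak convergence, and $\nh{\tilde g^n}^2$ has the same limit by Lemma~\ref{lem:mixing}. Cauchy--Schwarz and subadditivity give
\[
\alpha\ge\sum_p\nh{g^p}^2\ge\sum_p\kappa^*_{|S^p|}\ge\sum_j\kappa^*_{m_j}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
Part (a) follows from Propositions~\ref{prop:upper}(ii) and~\ref{prop:lower}. For (b), combine Proposition~\ref{prop:lower} with Lemma~\ref{lem:bounded}, applied to the paths of $\D$ in a small ball around $\omega$. If $\kappa=\kappa^*$, then (a) and Lemma~\ref{lem:lsc} give the extended LDP.

Conversely, suppose that an extended LDP holds in $\bar\D$ with some rate function $I$, and fix $m$. Let $F$ be the closure in $\bar\D$ of the set of paths with at least $m$ upward jumps of size at least $1$ in $[0.4,0.6]$. Apply \eqref{eq:crude} to sequences admissible for $\kappa_m$, translated by $\lfloor\lambda n/2\rfloor$. This gives
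\[
\liminf_{n\to\infty}a_n^{-1}\log\P(\bar X_n\in F)\ge-\kappa_m .
\]
By the upper bound, for each $\eta>0$ there is $\omega\in F^{0.01}$ with $I(\omega)\le\kappa_m+\eta$. Let $O$ be the open ball of radius $0.01$ around $\omega$. The paths in $O\cap\D$ are uniformly bounded, and each has $m$ upward jumps of size at least $0.9$ in $[0.3,0.7]$. The lower bound for $O$ and Lemma~\ref{lem:bounded} give $\kappa_m^*\le I(\omega)\le\kappa_m+\eta$. Hence $\kappa_m^*=\kappa_m$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:threshold}}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
(a) By Lemma~\ref{lem:lsc}, $I_c$ is a rate function. The upper bound is Proposition~\ref{prop:upper}(i). The lower bound follows from Proposition~\ref{prop:lower}, after moving any jumps at $0$ and $1$ into $(0,1)$ by Lemma~\ref{lem:paths}(a).

(b) Here $s_n\sim1/\rho(n)$ and $s_n=o(a_n)$. For every $\delta>0$,
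\[
\P(T\ne\emptyset)\le\bar n\,\P(Z_1>\delta n)+\P(N(n)>\bar n)=e^{-a_n(1+o(1))}.
\]
By Proposition~\ref{prop:reduction}, $\bar X_n$ and $\Delta(Y)\,\id$ are therefore exponentially equivalent at speed $s_n$. The variable $Y$ is centered Gaussian with variance $(1+o(1))/s_n$, so it satisfies the LDP with speed $s_n$ and good rate function $y^2/2$. The map $y\mapsto\Delta(y)\,\id$ is continuous and injective. The claim follows from the contraction principle and the invariance of the LDP under exponential equivalence \cite[Theorems~4.2.1 and~4.2.13]{DZ}.
\end{proof}

\end{document}
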